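\documentclass{lipics-v2021}
\usepackage[utf8]{inputenc}

\nolinenumbers

\newcommand{\As}{\mathcal{A}}
\newcommand{\Bs}{\mathcal{B}}
\newcommand{\Ms}{\mathcal{M}}
\newcommand{\Ws}{\mathcal{W}}
\newcommand{\CC}{\mathsf{C}}
\newcommand{\Rk}{\mathbb{R}_k}
\newcommand{\Sk}{\mathbb{S}_k}
\newcommand{\va}{\vec{a}}
\newcommand{\vb}{\vec{b}}
\newcommand{\vx}{\vec{x}}
\newcommand{\vy}{\vec{y}}
\newcommand{\qr}{\mathrm{qr}}
\newcommand{\IFF}{\;\Longleftrightarrow\;}

\newtheorem{question}[theorem]{Question}

\title{Direct translations into hybrid logic and bounded fragments}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Direct translations into hybrid logic and bounded fragments}
\authorrunning{Claude}
\Copyright{Claude}

\begin{document}

\maketitle

\begin{abstract}
Abramsky and Marsden proved that a first-order sentence is equivalent to a bounded sentence exactly when it is invariant under $k$-generated substructures for some $k$, both over all structures and over finite structures. We give a short proof by an explicit translation, which needs no games and no locality argument. For a sentence of quantifier rank $q$, it lowers the rank of the bounded equivalent from $q2^{\max(k,q)}$ to $kq$. We also give a short proof of their companion theorem, which characterises hybrid temporal logic by invariance under disjoint extensions. Here the bound on modal depth drops from $q2^q$ to the optimal $2^q-1$.
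\end{abstract}

\section{Introduction}

The bounded fragment of first-order logic allows quantification only over the successors of an element which has already been named. It is the first-order counterpart of hybrid logic, and over arbitrary structures it is characterised by invariance under generated substructures \cite{FK66,Fef68,ABM01}. As part of their comonadic study of these logics, Abramsky and Marsden \cite{AM21} obtained two characterisations which also hold in the finite:
\begin{itemize}
\item The bounded fragment expresses exactly those first-order properties which are invariant under $k$-generated substructures for some $k$. This is their main result, the \emph{Characterisation Theorem}.
\item Hybrid temporal logic expresses exactly those first-order properties which are invariant under disjoint extensions. This is the characterisation featured in the conference version \cite{AM22}.
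\end{itemize}
Their proofs adapt Otto's treatment of the van Benthem-Rosen theorem \cite{Otto04}. They use an Ehrenfeucht-Fra\"iss\'e theorem for the logic in question, characteristic formulas, and two transformations of strategies. They also use a \emph{Workspace Lemma}, proved by constructing a strategy on sums of metric spaces subject to a six-part invariant.

We show here that the Characterisation Theorem needs none of these tools. The elements of the $k$-generated substructure are the endpoints of short paths from the constants, and bounded quantifiers can follow such a path one edge at a time. So a sentence can be relativised to this substructure inside the bounded fragment, and invariance says precisely that the sentence is equivalent to its relativisation.

In the temporal theorem no radius is given, and one has to be found. We do this by a second translation, which eliminates unrestricted quantifiers one at a time. It is correct once the structure has been padded with a summand depending only on the formula.

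The ingredients have clear precedents. Relativisation is a textbook device \cite{EF99}, and its version for Gaifman balls is recalled in \cite[Section 8.1]{AM21}. Nesting bounded quantifiers so as to range over a ball is a known abbreviation, used for example by Reiter \cite{Rei23}. Its counterpart for games, the simulation of one move by $k$ bounded moves, is one of the steps in \cite[Section 7.2]{AM21}. Our observation is that this step, carried out on formulas, makes the rest of that argument unnecessary. In the temporal case, padding with disjoint copies is taken from Otto \cite{Otto04}, and the division of witnesses into near and far from Gaifman \cite{Gai82}. Radii which shrink with the quantifier rank are used in rank-preserving locality theorems \cite{GKS17,GS26,DT26}. In particular, our Separation Lemma is a simpler variant of one by Dreier and Toru\'nczyk \cite[Section 3.1]{DT26}, and is proved in the same way. Padding lets us omit the difficult part of those theorems, which is the analysis of scattered sets.

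We deal with the bounded fragment in section~\ref{bdsec}, and with the temporal case, independently, in section~\ref{htlsec}. No result from the literature is assumed in either proof.

\section{Preliminaries}

We follow the terminology of \cite{AM21}. First-order formulas are built from atoms, including equalities, using $\neg$, $\vee$ and $\exists$. The other connectives and $\forall$ are abbreviations. Quantifier rank is written $\qr$, and $\theta[t/y]$ denotes capture-avoiding substitution of the term $t$ for $y$.

Throughout, $\CC$ is either the class of all structures for the vocabulary at hand, or the class of all finite ones. \emph{Equivalence and invariance are always understood relative to $\CC$.} Each theorem therefore has two readings, and each proof covers both.

\subsection{The bounded fragment}

A \emph{bounded vocabulary} consists of a relational vocabulary $\sigma$, of any size and with any positive arities, together with a set $\sigma_T \subseteq \sigma$ of binary symbols, the \emph{transition relations}. We also have constants $c_1,\ldots,c_m$, with $m \geq 1$, and we count their values as part of a structure $\As$. A formula is \emph{bounded} if all its quantifiers have the form
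\[ \exists y.\,[E(t,y) \wedge \theta], \]
where $E \in \sigma_T$, and $t$ is a constant or a variable other than $y$. Bounded formulas are closed under substitution.

Let $A_n$ be the set of elements of $\As$ which can be reached from the value of some constant in at most $n$ forward steps along transition relations. The \emph{$k$-generated substructure} $\Rk\As$ is the substructure induced on $A_k$. A sentence $\varphi$ is \emph{invariant under $k$-generated substructures} if, for all $\As \in \CC$,
\[ \As \models \varphi \IFF \Rk\As \models \varphi . \]

\section{Semantic characterisation of bounded sentences}
\label{bdsec}

The following is the main result of \cite{AM21}, with a sharper bound.

\begin{theorem}[Characterisation Theorem]
\label{mainthm}
These two conditions on a first-order sentence $\varphi$ are equivalent:
\begin{enumerate}
\item For some $k>0$, $\varphi$ is invariant under $k$-generated substructures.
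\item Some bounded sentence $\psi$ is equivalent to $\varphi$.
\end{enumerate}
Given $k$ as in (1), we can take $\qr(\psi) \leq k \cdot \qr(\varphi)$.
\end{theorem}

\subsection{Proof of the Characterisation Theorem}

\begin{proof}[Proof that (1) implies (2)]
Let $T$ be the finite set of transition symbols occurring in $\varphi$. For a term $t$ and a formula $\theta$, define
\[ \begin{array}{lcl}
\exists^{0}_{t}\, y.\, \theta & := & \theta[t/y] \\[3pt]
\exists^{n+1}_{t}\, y.\, \theta & := & \theta[t/y] \;\vee\; \displaystyle\bigvee_{E \in T} \exists z.\, [E(t,z) \wedge \exists^{n}_{z}\, y.\, \theta] \qquad (z \mbox{ fresh}).
\end{array} \]
By induction on $n$, the formula $\exists^n_t\, y.\,\theta$ says that $\theta$ holds of some $y$ reachable from $t$ in at most $n$ steps along relations in $T$. It has rank at most $n + \qr(\theta)$, and it is bounded if $\theta$ is.

Let $(\cdot)^{\dagger}$ be the translation which fixes atoms, commutes with $\neg$ and $\vee$, and satisfies
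\[ (\exists y.\, \theta)^{\dagger} \; := \; \bigvee_{i=1}^{m} \exists^{k}_{c_i}\, y.\, \theta^{\dagger} . \]
Then $\varphi^{\dagger}$ is a bounded sentence of rank at most $k \cdot \qr(\varphi)$. We claim that it agrees with $\varphi$ on every $\As \in \CC$.

Neither sentence mentions the transition relations outside $T$, so we may assume that these are empty in $\As$. Then $(\exists y.\,\theta)^{\dagger}$ says in $\As$ that $\theta^{\dagger}$ holds of some $y \in A_k$. Since $\Rk\As$ is the induced substructure on $A_k$, induction on $\theta$ gives
\[ \As \models \theta^{\dagger}(\vb) \IFF \Rk\As \models \theta(\vb) \qquad \mbox{for all $\vb$ in $A_k$.} \]
By this and invariance,
$\As \models \varphi^{\dagger} \IFF \Rk\As \models \varphi \IFF \As \models \varphi$.
\end{proof}

\begin{proof}[Proof that (2) implies (1)]
This is the usual induction. Choose $k>0$ with $k \geq \qr(\psi)$. We show that, for bounded $\theta$ and $n \geq 0$ with $n + \qr(\theta) \leq k$,
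\[ \As \models \theta(\vb) \IFF \Rk\As \models \theta(\vb) \qquad \mbox{for all $\vb$ in $A_n$.} \]
Atoms and connectives are immediate. If $\theta$ is $\exists y.\,[E(t,y) \wedge \theta']$, then the value of $t$ lies in $A_n$, and its $E$-successors lie in $A_{n+1} \subseteq A_k$. They are therefore the same in both structures, and the induction hypothesis applies to $\theta'$ with $n+1$.

Taking $n=0$ shows that $\psi$ is invariant. So is $\varphi$, because $\Rk\As \in \CC$ whenever $\As \in \CC$.
\end{proof}

\subsection{Discussion}

The sentence $\varphi^{\dagger}$ is computed directly from $\varphi$ and $k$, and is the same for both choices of $\CC$. Abramsky and Marsden obtain rank $q2^{\max(k,q)}$, where $q = \qr(\varphi)$, and ask whether this is optimal \cite[Section 7.2]{AM21}. Since $k < 2^k$, Theorem~\ref{mainthm} shows that it is not. We do not claim that $kq$ is best possible.

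\begin{question}
With the vocabulary allowed to vary, what is the worst-case rank of a bounded equivalent, as a function of $k$ and $q$?
\end{question}

Theorem~\ref{mainthm} should be distinguished from the classical result \cite[Theorem 3.7]{ABM01}, whose hypothesis is invariance under passing to the substructure on $\bigcup_n A_n$. That result is quoted without proof in \cite{AM21}, and we neither use nor reprove it. It fails in the finite, as shown by Bogaerts, ten Cate, McLean and Van den Bussche \cite{BCMV24}; see also \cite{BCY26}. Thus the radius $k$ cannot be dropped from a statement which covers finite structures.

\section{Hybrid Temporal Logic}
\label{htlsec}

We now turn to the other characterisation for which \cite{AM21} uses the Workspace Lemma. In this section, vocabularies have no constants. A vocabulary is \emph{unimodal} if it consists of one binary symbol $E$ and a set of unary symbols $P$. Over such a vocabulary, hybrid temporal formulas are given by
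\[ \chi \;\; ::= \;\; p \mid x \mid \neg\chi \mid \chi \vee \chi' \mid \Diamond\chi \mid \Diamond^{-}\chi \mid {\downarrow} x.\,\chi \mid @_x \chi . \]
They are evaluated at a current element, under an assignment to the variables. The atom $p$ says that the current element is in $P$, and $x$ says that it is the value of $x$. The modalities $\Diamond$ and $\Diamond^-$ move to some $E$-successor and some $E$-predecessor respectively. The binder ${\downarrow}x$ assigns the current element to $x$, and $@_x$ moves to the value of $x$. A closed formula thus defines a property of the current element, the same one as its standard translation. \emph{Modal depth} is the nesting depth of modalities, where, as in \cite{AM21}, a test $\Diamond x$ counts as depth $0$.

We write $\As + \Bs$ for disjoint union, and $n \cdot \As$ for the disjoint union of $n$ copies of $\As$. A formula $\varphi(\vx)$ is \emph{invariant under disjoint extensions} if, for all $\As,\Bs \in \CC$ and $\va$ in $\As$,
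\[ \As \models \varphi(\va) \IFF \As + \Bs \models \varphi(\va) . \]

\begin{theorem}[Temporal Characterisation Theorem]
\label{htlthm}
These two conditions on a first-order formula $\varphi(x)$ of rank $q$ over a unimodal vocabulary are equivalent:
\begin{enumerate}
\item $\varphi$ is invariant under disjoint extensions.
\item Some closed hybrid temporal formula $\chi$ is equivalent to $\varphi$.
\end{enumerate}
We can take $\chi$ to have modal depth at most $2^q-1$, and this bound is optimal.
\end{theorem}

\subsection{Proof of the Temporal Characterisation Theorem}

The following notions, and both lemmas below, apply to any relational vocabulary. Let $d$ be path distance in the Gaifman graph, where distinct elements are adjacent if they occur together in a tuple of some relation. The distance between two tuples is the least distance between an entry of one and an entry of the other, or $\infty$ if there is no connecting path.

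We define classes $L_0 \subseteq L_1 \subseteq \cdots$ of \emph{local formulas}:
\begin{itemize}
\item $L_0$ consists of the quantifier-free formulas, including $\top$ and $\bot$.
\item $L_{q+1}$ consists of the Boolean combinations of formulas in $L_q$ and formulas
\[ \exists y.\,[d(x,y) \leq 2^q \wedge \theta], \qquad \theta \in L_q, \quad x, y \mbox{ distinct variables.} \]
\end{itemize}
We treat this \emph{local quantifier} as a primitive, with $x$ free. Adding a summand to a structure does not change the balls around its elements, so local formulas are invariant under disjoint extensions.

\begin{lemma}[Padding Lemma]
\label{padlemm}
For every first-order formula $\varphi(\vx)$ of rank at most $q$, there are $\varphi^*(\vx) \in L_q$ and $\Ws \in \CC$ such that $\As + \Ws \models \forall \vx.\,[\varphi \leftrightarrow \varphi^*]$ for all $\As \in \CC$.
\end{lemma}
We prove this in section~\ref{padsec}, after deriving the theorem from it.

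\begin{proposition}
\label{locprop}
A first-order formula $\varphi(\vx)$ of rank $q$ which is invariant under disjoint extensions is equivalent to a formula in $L_q$.
\end{proposition}
\begin{proof}
Both $\varphi$ and $\varphi^*$ are invariant, so
\[ \As \models \varphi(\va) \IFF \As + \Ws \models \varphi(\va) \IFF \As + \Ws \models \varphi^*(\va) \IFF \As \models \varphi^*(\va) . \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{htlthm}]
The evaluation of a closed hybrid temporal formula never leaves the summand in which it starts, so (2) implies (1).

For the converse, put $D\chi := \chi \vee \Diamond\chi \vee \Diamond^-\chi$. Define a translation $H$ on local formulas, commuting with the connectives, by
\[ \begin{array}{lcl}
H(\top) & = & {\downarrow}z.\, z \\
H(P(x)) & = & @_x\, p \\
H(x=y) & = & @_x\, y \\
H(E(x,y)) & = & @_x \Diamond y \\
H(\exists y.\,[d(x,y) \leq r \wedge \theta]) & = & @_x\, D^r\, {\downarrow}y.\, H(\theta) .
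\end{array} \]
The $r$-fold iterate $D^r$ moves to some element within distance $r$. Hence $H(\theta)$ has the same truth value as $\theta$ under every assignment, whatever the current element. For $\theta \in L_q$, its modal depth is at most $1 + 2 + \cdots + 2^{q-1} = 2^q-1$. We take $\chi := {\downarrow}x.\,H(\theta)$, where $\theta(x) \in L_q$ is supplied by Proposition~\ref{locprop}.

For optimality we use Otto's example \cite{Otto04}. Repeated halving expresses $d(x,y) \leq 2^q$ by a first-order formula $\delta_q(x,y)$ of rank $q$. Put $\varphi_0(x) := P(x)$ and $\varphi_{q+1}(x) := \exists y.\,[\delta_q(x,y) \wedge \varphi_q(y)]$. Then $\varphi_q$ has rank $q$, and says that $P$ holds within distance $2^q-1$ of $x$, so it satisfies (1). At the start of a path with $2^q-1$ edges, it distinguishes the case where $P$ holds only at the far end from the case where $P$ is empty. A closed formula of smaller modal depth cannot do so, since its evaluation never visits the far end. Note here that a test $\Diamond y$ only relates elements already visited.
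\end{proof}

\subsection{Proof of the Padding Lemma}
\label{padsec}

We first show that a local formula treats distant groups of variables independently.

\begin{lemma}[Separation Lemma]
Let $\theta(\vx,\vy) \in L_q$, where $\vx$ and $\vy$ are disjoint tuples of variables. There are finitely many $\alpha_i(\vx), \beta_i(\vy) \in L_q$ such that, in every structure,
\[ d(\vx,\vy) > 2^q \quad \mbox{implies} \quad \theta \leftrightarrow \bigvee_i\, (\alpha_i \wedge \beta_i) . \]
\end{lemma}
\begin{proof}
We use induction on $q$. By disjunctive normal form, the formulas with this property are closed under Boolean combinations. For $q=0$, an atom with variables from both tuples is false when $d(\vx,\vy)>1$, and any other atom is already separated.

For $q+1$, formulas in $L_q$ are covered by the induction hypothesis. It remains to consider $\exists z.\,[d(x,z) \leq 2^q \wedge \theta]$ with $\theta \in L_q$. We may assume that $z$ is fresh and, by symmetry, that $x$ belongs to $\vx$. If $d(\vx,\vy) > 2^{q+1}$ and $d(x,z) \leq 2^q$, then $d(\vx z,\vy) > 2^q$ by the triangle inequality. So the induction hypothesis lets us replace $\theta$ by some $\bigvee_i (\alpha_i(\vx,z) \wedge \beta_i(\vy))$. The resulting formula is equivalent to
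\[ \bigvee_i \Big( \big(\exists z.\,[d(x,z) \leq 2^q \wedge \alpha_i(\vx,z)]\big) \wedge \beta_i(\vy) \Big) . \qedhere \]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{padlemm}]
We use induction on $\varphi$. An atom is its own translation, with any $\Ws$. The translation commutes with $\neg$, keeping the same padding, and with $\vee$, taking the sum of the two paddings.

Let $\varphi = \exists y.\,\psi(\vx,y)$, where $\vx = x_1,\ldots,x_n$ and $\qr(\psi) \leq q$. Take $\psi^* \in L_q$ and a padding $\Ws'$ for $\psi$. Apply the Separation Lemma to $\psi^*$, obtaining formulas $\alpha_i(\vx)$ and $\beta_i(y)$. Let $I$ be the set of those $i$ for which $\beta_i$ is satisfiable in $\CC$. For each $i \in I$, choose $\Bs_i \in \CC$ with an element satisfying $\beta_i$. Define
\[ \varphi^* \; := \; \bigvee_{j=1}^{n} \exists y.\,[d(x_j,y) \leq 2^q \wedge \psi^*] \;\vee\; \bigvee_{i \in I} \alpha_i ,
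\qquad\quad
\Ws \; := \; \Ws' + \sum_{i \in I} (n+1) \cdot \Bs_i . \]
Then $\varphi^* \in L_{q+1}$, and $\Ws \in \CC$ since the sum is finite. Let $\Ms = \As + \Ws$ with $\As \in \CC$, and let $\va$ be any $n$-tuple in $\Ms$. Since $\Ws'$ is a summand of $\Ms$, the formulas $\psi$ and $\psi^*$ agree in $\Ms$.
\begin{itemize}
\item Suppose that $\Ms \models \psi(\va,b)$. If $d(\va,b) \leq 2^q$, then the first part of $\varphi^*(\va)$ holds. Otherwise $\alpha_i(\va)$ and $\beta_i(b)$ hold for some $i$. As $\Ms \in \CC$, we have $i \in I$, so the second part holds.
\item Suppose that $\Ms \models \varphi^*(\va)$. If the first part holds, it provides a witness for $\varphi(\va)$. Otherwise $\alpha_i(\va)$ holds for some $i \in I$. One of the $n+1$ copies of $\Bs_i$ contains no entry of $\va$. Choose $b$ satisfying $\beta_i$ in this copy. Since $\beta_i$ is local, $\Ms \models \beta_i(b)$. Since $d(\va,b) = \infty$, we obtain $\Ms \models \psi^*(\va,b)$, so $b$ is a witness for $\varphi(\va)$. \qedhere
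\end{itemize}
\end{proof}

\subsection{Consequences for Gaifman locality}

The last application of the Workspace Lemma in \cite[Section 8.1]{AM21} is the case $k = 2^q$ of the following result. We write $\Sk(\As,\va)$ for the substructure induced on the elements within distance $k$ of the non-empty tuple $\va$.

\begin{corollary}
Let $\varphi(\vx)$ be a first-order formula of rank $q$ which is invariant under disjoint extensions, and let $k \geq 2^q-1$. For all $\As \in \CC$ and $\va$ in $\As$,
\[ \As \models \varphi(\va) \IFF \Sk(\As,\va) \models \varphi(\va) . \]
\end{corollary}
\begin{proof}
By Proposition~\ref{locprop}, it suffices to show that a formula in $L_q$ has the same value at $\va$ in $\As$ as in any induced substructure $\Bs$ containing all elements within distance $2^q-1$ of $\va$. This is clear for $q=0$.

For $q+1$, a path in $\As$ of length at most $2^q$ from an entry of $\va$ lies in $\Bs$, together with the tuples witnessing its edges. So a local quantifier of radius $2^q$ ranges over the same elements $b$ in both structures. Everything within distance $2^q-1$ of such a $b$ is within distance $2^{q+1}-1$ of $\va$, so the induction hypothesis applies to $\va b$.
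\end{proof}

\end{document}
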